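\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\law}{\mathscr L}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{A Short Existence Proof for McKean--Vlasov SDEs\\ under Measure Dependent Lyapunov Conditions}
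\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the weak existence theorem of Hammersley, \v{S}i\v{s}ka and Szpruch for McKean--Vlasov SDEs on a domain $D\subseteq\R^d$. We obtain the solution in one passage to the limit from an explicit Markov chain, whose Lyapunov estimate follows from Taylor's formula. No auxiliary equation and no It\^o formula for flows of measures is needed. The theorem is false as printed, and we give counterexamples to both of its parts. We prove it under a truncation condition, which is automatic if the Lyapunov function does not depend on the measure. For the second part on domains other than $\R^d$ we also add a barrier condition. Neither condition can be omitted.
\end{abstract}

\section{Introduction}

Let $I$ be $[0,T]$ or $[0,\infty)$, let $D\subseteq\R^d$ be open, and write $\law(X)$ for the law of $X$. Given a probability measure $\mu_0$ on $D$, we look for a filtered probability space carrying a $d'$-dimensional Wiener process $w$ and a continuous adapted $D$-valued process $x$ such that $\law(x_0)=\mu_0$ and
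\begin{equation}\label{eq:sde}
x_t=x_0+\int_0^t b(s,x_s,\law(x_s))\,ds+\int_0^t\sigma(s,x_s,\law(x_s))\,dw_s,\qquad t\in I.
\end{equation}
This is what we mean by a weak solution. Hammersley, \v{S}i\v{s}ka and Szpruch \cite[Theorem 2.10]{HSS} state that one exists for continuous, unbounded and possibly degenerate coefficients, given a Lyapunov function $v(t,x,\mu)$. The Lyapunov inequality may hold pointwise or only after integration against $\mu$. Our purpose is to give a short proof of this result, with the corrections it requires.

Lyapunov criteria for non-explosion go back to Khasminskii \cite{Kh}, and Gy\"ongy and Krylov \cite{GK} combined them with Euler's method on a domain. For \eqref{eq:sde}, Funaki \cite{Fu} used Euler's method with polynomial Lyapunov functions, and G\"artner \cite{Ga} used an integrated inequality. In these works, and in \cite{MS}, $v$ does not depend on $\mu$. The same is true of the recent theorem of Hong, Liu and Stannat \cite{HLS}, who construct solutions on short intervals under a pointwise inequality and then concatenate them. Measure dependent $v$ are treated by Liu and Ma \cite{LM} for locally Lipschitz coefficients with a growth bound, and by Liu and Liu \cite{LL}.

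The closest arguments to ours are those of \cite{HSS} and \cite{LL}. Both take two limits. The first produces a solution absorbed at the boundary of a bounded set $D_k$, and the second lets $D_k$ increase to $D$. The estimates between the two come from It\^o's formula for flows of measures. Absorption causes a further difficulty. The Lyapunov inequality describes the motion of all the mass, and it can fail once some of the mass is frozen. We therefore keep the coefficients as they are and move escaping mass back into $\overline D_k$.

\subsection{Main Contributions}

The first contribution is the proof in Section \ref{sec:proof}. We run an Euler scheme with bounded increments and project it onto $\overline D_k$ after each step. The step size is chosen after $k$, so uniform continuity on a compact set makes every error as small as we like. One Taylor expansion, Lemma \ref{lem:step}, then gives the moment bound, the exit estimate and the martingale problem. We never pass to the limit in a stochastic integral or a stopping time.

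The ingredients have precedents. Convergence of Markov chains through the martingale problem is the method of Stroock and Varadhan \cite[Ch.~11]{SV}. Projected Euler schemes come from numerical analysis \cite{BIK,SZ,LMY}; in particular, \cite{LMY} uses a projection that does not increase the Lyapunov function. Sending outlying mass to a fixed point is suggested for the initial law in \cite[Remark 2.4]{HSS}. Second order expansions with Lions derivatives appear in \cite{BLPR}.

The second contribution concerns the statement. \emph{We do not prove \cite[Theorem 2.10]{HSS} verbatim, because it is false.} The following changes are needed.
\begin{enumerate}[i)]
\item If $v$ depends on $\mu$, both parts of the theorem can fail, even on $\R^2$ (Example \ref{ex:trunc}). The proof of \cite[Lemma 2.11]{HSS} applies the Lyapunov inequality to truncated coefficients, for which it was not assumed. Our proof works if this is assumed, and also under an alternative condition on $v$ alone. The latter is automatic when $v$ does not depend on $\mu$, and it holds in the examples of \cite{HSS}.
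\item If $D\neq\R^d$, the integrated inequality need not keep paths inside $D$, even for $v=v(x)$ (Example \ref{ex:disc}). Estimates at fixed times do not give the tightness in $C(I;D)$ claimed in \cite[Lemma 2.13]{HSS}. For this case we add a barrier condition.
\item If $v$ depends on $t$, continuity of the coefficients must be required at each time separately (Example \ref{ex:time}). We also state a semicontinuity property that \cite{HSS} uses implicitly; see Remark \ref{rem:reading}.
\end{enumerate}
Corollary \ref{cor:HSS} gives the corrected statement.

\subsection{A Motivating Example}

Following \cite[Example 2.14]{HSS}, take $b(x,\mu)=-ax$, where $a=\int y^4\mu(dy)$, together with $\sigma(x)=x/\sqrt2$ and $v(x)=x^4$. Then
\[
\int_\R\big(bv'+\tfrac12\sigma^2v''\big)\,d\mu=3a-4a^2\le 1-a .
\]
If the coefficients are switched off outside $(-k,k)$, then at $\mu=\delta_k$ the integral is $0$ while $1-a=1-k^4$. The inequality is lost. If instead the mass that leaves $[-k,k]$ is sent to the origin, the inequality applies unchanged, and each such move only lowers $a$.

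\section{Existence Results}

Fix non-empty bounded open sets $D_k$ with $\overline D_k\subset D_{k+1}$ and $\bigcup_kD_k=D$. Let $\cP(A)$ be the set of probability measures concentrated on $A\subseteq D$, with the weak topology. Put $\cP_c:=\bigcup_k\cP(D_k)$ and $\langle\mu,f\rangle:=\int f\,d\mu$.

Let $\cC$ be the class of functions $f$ on $I\times D\times\cP_c$ for which $f$, $\partial_tf$, $\partial_xf$, $\partial_x^2f$, the Lions derivative $\partial_\mu f(t,x,\mu)(y)$ and $\partial_y\partial_\mu f$ are jointly continuous when $\mu$ is restricted to any of the compact spaces $\cP(\overline D_k)$. It contains the class $\cC^{1,2,(1,1)}$ of \cite[Definition A.7]{HSS}. We use only one property of the Lions derivative, which is immediate from its definition as a derivative in $L^2$ (see \cite{Ca}). If the random segment $[X,X+\Delta]$ lies in a fixed $\overline D_k$, then
\begin{equation}\label{eq:lions}
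f(t,x,\law(X+\Delta))-f(t,x,\law(X))
=\int_0^1\E\big[\partial_\mu f(t,x,\law(X+\lambda\Delta))(X+\lambda\Delta)\cdot\Delta\big]\,d\lambda .
\end{equation}
The generator of \eqref{eq:sde} acts on $f\in\cC$ by
\begin{equation}\label{eq:L}
\begin{split}
Lf(t,x,\mu):={}&\big(\partial_tf+b\cdot\partial_xf+\tfrac12\tr(\sigma\sigma^*\partial_x^2f)\big)(t,x,\mu)\\
&+\int_D\Big(b(t,y,\mu)\cdot\partial_\mu f(t,x,\mu)(y)
+\tfrac12\tr\big(\sigma\sigma^*(t,y,\mu)\,\partial_y\partial_\mu f(t,x,\mu)(y)\big)\Big)\mu(dy).
\end{split}
\end{equation}

\subsection{Assumptions and Main Result}

The coefficients $b,\sigma$ and a $[0,\infty]$-valued function $v$ are measurable on $I\times D\times\cP(D)$, and the restriction of $v$ to $I\times D\times\cP_c$ belongs to $\cC$. We write
\[
\cV(t,\mu):=\langle\mu,v(t,\cdot,\mu)\rangle .
\]

\begin{assumption}[Integrated Lyapunov Condition]\label{a:lyap}
There are locally integrable functions $m_1,m_2$ on $I$, of any sign, such that
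\begin{equation}\label{eq:int}
\langle\mu,Lv(t,\cdot,\mu)\rangle\le m_1(t)\cV(t,\mu)+m_2(t),\qquad t\in I,\ \mu\in\cP_c .
\end{equation}
\end{assumption}

\begin{assumption}[Initial Distribution]\label{a:init}
There are $\mu_0^k\in\cP(D_k)$ and $M_0<\infty$ such that $\mu_0^k\Rightarrow\mu_0$ and $\cV(0,\mu_0^k)\le M_0$.
\end{assumption}

\begin{assumption}[Continuity and Local Boundedness]\label{a:cont}
Let $t\in I$. If $x_n\to x$ in $D$, $\mu_n\in\cP_c$, $\mu_n\Rightarrow\mu$ in $\cP(D)$ and $\sup_n\cV(t,\mu_n)<\infty$, then
\[
(b,\sigma)(t,x_n,\mu_n)\to(b,\sigma)(t,x,\mu)\qquad\text{and}\qquad\cV(t,\mu)\le\liminf_n\cV(t,\mu_n).
\]
There are also constants $c_k$ such that
\begin{equation}\label{eq:locbd}
|b(t,x,\mu)|+|\sigma(t,x,\mu)|\le c_k(1+\cV(t,\mu)),\qquad t\in I,\ x\in D_k,\ \mu\in\cP_c .
\end{equation}
\end{assumption}

\begin{assumption}[Barrier]\label{a:bar}
There is a function $u\ge0$ whose infimum $\beta_l$ over $I\times\partial D_l\times\cP_c$ tends to infinity with $l$, and one of the following holds.
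\begin{enumerate}[a)]
\item We have $u=v$ and
\begin{equation}\label{eq:pw}
Lv\le m_1v+m_2\qquad\text{on }I\times D\times\cP_c .
\end{equation}
\item We have $u\in C^2(D)$ and $\langle\mu,(Lu)^+(t,\cdot,\mu)\rangle\le\varphi(\cV(t,\mu))$ on $I\times\cP_c$, for some increasing $\varphi:[0,\infty)\to[0,\infty)$.
\end{enumerate}
\end{assumption}

\begin{assumption}[Truncation]\label{a:trunc}
One of the following holds.
\begin{enumerate}[a)]
\item There are open sets $O_k$ with $\overline D_k\subset O_k\subseteq D_{k+1}$ and Borel maps $\pi_k:O_k\to\overline D_k$, equal to the identity on $\overline D_k$, with the following property. For $T\in I$ and $R>0$ there is $C>0$ such that, for all large $k$, all $t\le T$ and all $\mu\in\cP(O_k)$ with $\cV(t,\mu)\le R$, the measure $\hat\mu:=\mu\circ\pi_k^{-1}$ satisfies
\begin{equation}\label{eq:trunc}
\int\big(v(t,\pi_k(x),\hat\mu)-v(t,x,\mu)\big)^+\mu(dx)\le C\big(\cV(t,\mu)-\cV(t,\hat\mu)\big).
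\end{equation}
\item For every $k$, inequality \eqref{eq:int} remains true when $(b,\sigma)$ is replaced by $(\1_{D_k}b,\1_{D_k}\sigma)$. So does \eqref{eq:pw}, if Assumption \ref{a:bar}a is used.
\end{enumerate}
\end{assumption}

Note that \eqref{eq:trunc} holds whenever $v(t,\pi_k(x),\hat\mu)\le v(t,x,\mu)$ for all $x\in O_k$. Set
\[
\gamma(t):=\exp\Big(-\int_0^tm_1(s)\,ds\Big),\qquad
M(t):=\frac1{\gamma(t)}\Big(M_0+\int_0^t\gamma(s)m_2(s)\,ds\Big).
\]

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:lyap}--\ref{a:trunc}, equation \eqref{eq:sde} has a weak solution on $I$ such that
\begin{equation}\label{eq:moment}
\E\,v(t,x_t,\law(x_t))\le M(t),\qquad t\in I .
\end{equation}
\end{theorem}

For comparison, \cite[Theorem 2.10]{HSS} asserts the existence of a weak solution with $\sup_{t\in I}\E\,v(t,x_t,\law(x_t))<\infty$. Its hypotheses are Assumptions \ref{a:init} and \ref{a:cont} (up to Remark \ref{rem:reading}) and one of the following, in which $V=V(t,x)\ge0$.
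\begin{enumerate}
\item[(H1)] Inequality \eqref{eq:pw} holds, $v\ge V$ on $I\times D\times\cP_c$, $\inf_{I\times\partial D_k}V\to\infty$, and a certain function $M^+\ge M$ is bounded on $I$.
\item[(H2)] Inequality \eqref{eq:pw} or \eqref{eq:int} holds, $\cV(t,\mu)\ge\langle\mu,V(t,\cdot)\rangle$ on $I\times\cP_c$, $\inf_{I\times(D\setminus D_k)}V\to\infty$, $M$ is bounded on $I$, and for some increasing $\varphi$,
\begin{equation}\label{eq:growth}
\big\langle\mu,(|b|+|\sigma|^2)(t,\cdot,\mu)\big\rangle\le\varphi(\cV(t,\mu)),\qquad t\in I,\ \mu\in\cP(D).
\end{equation}
\end{enumerate}

\begin{corollary}\label{cor:HSS}
Let Assumptions \ref{a:init} and \ref{a:cont} hold. If $v$ depends on $\mu$, let Assumption \ref{a:trunc} hold too. Then \eqref{eq:sde} has a weak solution with $\sup_{t\in I}\E\,v(t,x_t,\law(x_t))<\infty$ in each of these cases:
\begin{enumerate}[i)]
\item \textup{(H1)} holds;
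\item \textup{(H2)} holds and $D=\R^d$;
\item \textup{(H2)} holds with \eqref{eq:pw}, and $v$ does not depend on $\mu$;
\item \textup{(H2)} and Assumption \ref{a:bar} hold.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem:reading}
Assumption \ref{a:cont} is the form in which continuity is used in the proofs of \cite{HSS}. It goes beyond the printed hypothesis in two ways.
\begin{enumerate}[i)]
\item The printed hypothesis concerns only sequences with $\sup_n\sup_{t\in I}\cV(t,\mu_n)<\infty$. This makes no difference if $v$ does not depend on $t$. In general it is too weak, by Example \ref{ex:time}.
\item The lower semicontinuity of $\cV$ is used in \cite[Corollary 2.12]{HSS} without being listed. It is automatic if $v$ does not depend on $\mu$. We need it only for \eqref{eq:moment}, and not for existence.
\end{enumerate}
\end{remark}

\subsection{Proof of the Existence Results}\label{sec:proof}

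We treat both forms of Assumption \ref{a:trunc} together. Under a), put $(b_k,\sigma_k):=(b,\sigma)$. Under b), put $(b_k,\sigma_k):=(\1_{D_k}b,\1_{D_k}\sigma)$ and let $\pi_k$ be the identity on $O_k:=D_{k+1}$. In either case \eqref{eq:trunc} holds, and the generator $L_k$ built from $(b_k,\sigma_k)$ satisfies the assumed Lyapunov inequalities.

Define the horizons $T_k:=T$ if $I=[0,T]$, and $T_k:=k$ otherwise. Fix $k$, let $h:=T_1/N$ for a large integer $N$, and put $t_i:=ih$. Let $X_0=Y_0$ have law $\mu_0^k$, and let $\xi_0,\xi_1,\dots$ be uniform on $\{-1,1\}^d$, all independent. For $t_{i+1}\le T_k$ define
\begin{equation}\label{eq:scheme}
\begin{gathered}
\Delta_i:=\int_{t_i}^{t_{i+1}}b_k(s,X_i,\mu_i^k)\,ds
+\Big(\int_{t_i}^{t_{i+1}}\sigma_k\sigma_k^*(s,X_i,\mu_i^k)\,ds\Big)^{1/2}\xi_i,\\
Y_{i+1}:=X_i+\Delta_i,\qquad X_{i+1}:=\pi_k(Y_{i+1}),
\end{gathered}
\end{equation}
where $\mu_i^k:=\law(X_i)$. Put $\nu_i^k:=\law(Y_i)$, and let $\E_i$ denote conditional expectation given $X_0,\xi_0,\dots,\xi_{i-1}$.

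The set $Q_k:=[0,T_k]\times\overline D_{k+1}\times\cP(\overline D_{k+1})$ is compact. Hence $v$ is bounded on it, and by \eqref{eq:locbd} so are the coefficients. Thus $|\Delta_i|\le C_k\sqrt h$ as long as the chain is in $\overline D_{k+1}$. A non-zero step always starts in $\overline D_k$. By induction, for small $h$ the scheme is well defined and every segment $[X_i,Y_{i+1}]$ lies in $O_k$.

\begin{lemma}[One Step]\label{lem:step}
Fix $k$ and $f\in\cC$. As $h\to0$, uniformly in $i$ and in the sample point,
\[
\E_if(t_{i+1},Y_{i+1},\nu_{i+1}^k)=f(t_i,X_i,\mu_i^k)+\int_{t_i}^{t_{i+1}}L_kf(s,X_i,\mu_i^k)\,ds+o(h).
\]
\end{lemma}

\begin{proof}
All arguments below range over a compact set, on which the derivatives of $f$ are bounded and uniformly continuous. By \eqref{eq:scheme},
\begin{equation}\label{eq:moments}
\E_i\Delta_i=\int_{t_i}^{t_{i+1}}b_k(s,X_i,\mu_i^k)\,ds,\qquad
\E_i[\Delta_i\Delta_i^*]=\int_{t_i}^{t_{i+1}}\sigma_k\sigma_k^*(s,X_i,\mu_i^k)\,ds+O(h^2).
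\end{equation}
We change the arguments of $f$ one at a time. Changing $t_i$ to $t_{i+1}$ adds $\int_{t_i}^{t_{i+1}}\partial_tf(s,X_i,\mu_i^k)\,ds$.

Next, for fixed $x$ let $g_\lambda:=\partial_\mu f(t_{i+1},x,\law(X_i+\lambda\Delta_i))$. By \eqref{eq:lions} and a first order expansion of $g_\lambda$, changing $\mu_i^k$ to $\nu_{i+1}^k$ adds
\[
\int_0^1\E\big[g_\lambda(X_i+\lambda\Delta_i)\cdot\Delta_i\big]d\lambda
=\int_0^1\E\Big[g_\lambda(X_i)\cdot\E_i\Delta_i+\lambda\tr\big(\partial_yg_\lambda(X_i)\,\E_i[\Delta_i\Delta_i^*]\big)\Big]d\lambda+o(h).
\]
This holds uniformly in $x\in\overline D_{k+1}$, and we evaluate it at $x=X_i$.

Finally, by Taylor's formula, changing $X_i$ to $Y_{i+1}$ adds in conditional mean
\[
\partial_xf\cdot\E_i\Delta_i+\tfrac12\tr\big(\partial_x^2f\;\E_i[\Delta_i\Delta_i^*]\big)+o(h),
\]
with the derivatives taken at $(t_{i+1},X_i,\nu_{i+1}^k)$.

Now insert \eqref{eq:moments}. Both moments are $O(h)$, and all the laws involved are within Wasserstein distance $C_k\sqrt h$ of $\mu_i^k$. At a cost $o(h)$ we may therefore evaluate every derivative at time $s$ and measure $\mu_i^k$. The terms then add up to $\int_{t_i}^{t_{i+1}}L_kf(s,X_i,\mu_i^k)\,ds$.
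\end{proof}

Apply the lemma to $v$, take expectations and use \eqref{eq:int}. For $s\in[t_i,t_{i+1}]$ we have $\cV(s,\mu_i^k)=\cV(t_i,\mu_i^k)+O(h)$, and $\int_{t_i}^{t_{i+1}}|m_1|\,ds=o(1)$ uniformly in $i$. Since $\cV\ge0$ and $1+a\le e^a$, we get
\[
\gamma(t_{i+1})\cV(t_{i+1},\nu_{i+1}^k)\le\gamma(t_i)\cV(t_i,\mu_i^k)+\gamma(t_{i+1})\int_{t_i}^{t_{i+1}}m_2(s)\,ds+o(h).
\]
Let $\delta_i:=\cV(t_i,\nu_i^k)-\cV(t_i,\mu_i^k)$ be the decrease caused by the $i$th projection. Summing over $i$ and using the uniform continuity of $\gamma$, we obtain for small $h$
\begin{equation}\label{eq:sum}
\cV(t_j,\nu_j^k)+\sum_{i<j}\frac{\gamma(t_i)}{\gamma(t_j)}\,\delta_i\le M(t_j)+\frac1k,\qquad t_j\le T_k .
\end{equation}

Choose $\zeta_l\in C_c^\infty(D)$ equal to $1$ on $\overline D_l$. Let $f_1,f_2,\dots$ list the products of some $\zeta_l$ with a monomial of degree one or two. We now fix $h=h_k$ so small that
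\begin{itemize}
\item inequality \eqref{eq:sum} holds and $h+C_k\sqrt h\le1/k$;
\item the error in Lemma \ref{lem:step} is at most $h/k$ for $f=u,f_1,\dots,f_k$;
\item on $Q_k$, the functions $u$ and $v$ change by at most $1/k$ when $t$ moves by at most $h$ and $x$ by at most $C_k\sqrt h$.
\end{itemize}
For $t_i\le s<t_{i+1}$ write $\kappa_k(s):=t_i$ and $\bar\mu_s^k:=\mu_i^k$. For $l\le k$ let $\tau_l^k:=\inf\{i:Y_i\notin D_l\}$. Observe that $X_i=Y_i$ for $i<\tau_l^k$.

\begin{lemma}[Uniform Estimates]\label{lem:unif}
Fix a horizon $T\in\{T_1,T_2,\dots\}$, and put $n:=T/h_k$ and $R:=2+\max_{[0,T]}M$.
\begin{enumerate}[i)]
\item For all large $k$ and all $s\le T$, we have $\cV(s,\bar\mu_s^k)\le M(\kappa_k(s))+2/k\le R$.
\item We have $\lim_{l\to\infty}\limsup_{k\to\infty}\bP(\tau_l^k\le n)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $j\le n$ and suppose that $\delta_i\ge0$ for all $i<j$. Then \eqref{eq:sum} gives $\cV(t_j,\nu_j^k)\le R$, so \eqref{eq:trunc} applies to $\nu_j^k$ and gives $\delta_j\ge0$. By induction, $\cV(t_j,\mu_j^k)\le M(t_j)+1/k$ for all $j\le n$. The claim follows from the choice of $h_k$. We also see from \eqref{eq:sum} that $\sum_{i<n}\delta_i$ is bounded uniformly in large $k$.

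ii) Let $S_i:=u(t_i,Y_i,\nu_i^k)\ge0$ and $\tau:=\tau_l^k$. By Lemma \ref{lem:step},
\[
\E_iS_{i+1}-S_i\le A_i:=\big(u(t_i,X_i,\mu_i^k)-u(t_i,Y_i,\nu_i^k)\big)^+
+\int_{t_i}^{t_{i+1}}(L_ku)^+(s,X_i,\mu_i^k)\,ds+h .
\]
Under Assumption \ref{a:bar}a, inequalities \eqref{eq:trunc} and \eqref{eq:pw} give
\[
\E A_i\le C\delta_i+\int_{t_i}^{t_{i+1}}(Rm_1^++m_2^+)\,ds+h .
\]
Under Assumption \ref{a:bar}b, on $\{i<\tau\}$ the first term of $A_i$ vanishes and $L_ku=Lu$ at $X_i$. Hence $\E[A_i;\,i<\tau]\le(\varphi(R)+1)h$. In both cases $\sum_{i<n}\E[A_i;\,i<\tau]\le C'$, with $C'$ independent of $l$ and of large $k$.

Fix $p\le l$ and let $B:=\{X_0\in D_p\}$. Then $\E[S_0;B]\le\alpha_p$, where $\alpha_p:=M_0$ in case a) and $\alpha_p:=\max_{\overline D_p}u$ in case b). Summing the increments of $S$ gives $\E[S_{\tau\wedge n};B]\le\alpha_p+C'$. On $B\cap\{\tau\le n\}$ the step ending at $Y_\tau$ meets $\partial D_l$, so $S_\tau\ge\beta_l-1$. Therefore, for large $l$,
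\[
\limsup_{k\to\infty}\bP(\tau_l^k\le n)\le\mu_0(D\setminus D_p)+\frac{\alpha_p+C'}{\beta_l-1},
\]
since $\mu_0^k\Rightarrow\mu_0$ and $D\setminus D_p$ is closed in $D$. Let $l\to\infty$ and then $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x^{k,l}$ be the piecewise linear path with value $Y_{i\wedge\tau_l^k}$ at $t_i$, kept constant after $T_k$. Put $x^k:=x^{k,k}$. Let $T,n,R$ be as in Lemma \ref{lem:unif}.

\emph{First Step: tightness.} Fix $l$. By Lemma \ref{lem:unif} i) and \eqref{eq:locbd}, for $i<\tau_l^k\wedge n$ we have $|\E_i\Delta_i|\le Ch$ and $|\Delta_i|\le C\sqrt h$, where $C$ does not depend on $k$. Burkholder's inequality gives
\[
\E|x_t^{k,l}-x_s^{k,l}|^4\le C|t-s|^2
\]
for grid points $s,t\le T$, and linear interpolation only changes the constant. By Kolmogorov's criterion, $(x^{k,l})_k$ is tight in $C([0,T];\R^d)$.

On $\{\tau_l^k>n\}$ the paths $x^k$ and $x^{k,l}$ agree on $[0,T]$, and for large $k$ they stay in $\overline D_{l+1}$ there. Lemma \ref{lem:unif} ii) thus shows that $(x^k)_k$ is tight in $C(I;\R^d)$ and that every limit law is carried by $C(I;D)$. By the theorems of Prokhorov and Skorokhod we may assume, along a subsequence, that $x^k\to x$ locally uniformly almost surely. Clearly $\law(x_0)=\mu_0$.

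\emph{Second Step: the limit.} For $s\le T$, the total variation distance between $\bar\mu_s^k$ and $\law(x^k_{\kappa_k(s)})$ is at most $\bP(\tau_k^k\le n)$. This tends to zero, because $\tau_k^k\ge\tau_l^k$. Hence $\bar\mu_s^k\Rightarrow\law(x_s)$. Assumption \ref{a:cont} and Lemma \ref{lem:unif} i) now give \eqref{eq:moment}. They also show that $(b,\sigma)(s,\cdot,\law(x_s))$ is bounded on each $D_l$, uniformly in $s\le T$.

Let $f=f_j$, and let $k\ge j$ be so large that $f$ is supported in $D_k$. On the original probability space,
\[
\Big|\E_if(x^k_{t_{i+1}})-f(x^k_{t_i})-\int_{t_i}^{t_{i+1}}Lf(r,x^k_{t_i},\bar\mu_r^k)\,dr\Big|\le\frac hk .
\]
For $i<\tau_k^k$ this is Lemma \ref{lem:step}, and for $i\ge\tau_k^k$ all three terms vanish. Take $s<t\le T$, and let $s',t'$ be these times rounded up to the grid. If $\Phi$ is a continuous function of the path on $[0,s]$ with $|\Phi|\le1$, then summing over $i$ gives
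\[
\Big|\E\Big[\Phi(x^k)\Big(f(x^k_{t'})-f(x^k_{s'})-\int_{s'}^{t'}Lf(r,x^k_{\kappa_k(r)},\bar\mu_r^k)\,dr\Big)\Big]\Big|\le\frac Tk .
\]
This involves only the law of $x^k$. The integrand is bounded uniformly in $k$ by \eqref{eq:locbd}, and it converges to $Lf(r,x_r,\law(x_r))$ by Assumption \ref{a:cont}. By bounded convergence,
\begin{equation}\label{eq:mart}
f(x_t)-f(x_0)-\int_0^tLf(r,x_r,\law(x_r))\,dr
\end{equation}
is a martingale. Stopping when $x$ leaves $D_l$, we see that \eqref{eq:mart} is a continuous local martingale for every monomial $f$ of degree one or two.

We conclude with a standard fact about ordinary SDEs \cite[Proposition 5.4.6]{KS}: for measurable coefficients, this local martingale property implies that $x$ solves the SDE with some Wiener process on an extension of the probability space. Applied to the coefficients $(b,\sigma)(r,\cdot,\law(x_r))$, extended by zero outside $I\times D$, it yields \eqref{eq:sde}.
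\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HSS}]
Inequality \eqref{eq:pw} implies \eqref{eq:int}, and $M$ is bounded above in every case. It remains to check Assumptions \ref{a:bar} and \ref{a:trunc}.

Suppose that $v=v(t,x)$. Under (H2), Dirac measures give $v\ge V$. So $v_k:=\inf_{I\times\partial D_k}v\to\infty$ under either hypothesis. Choose $O_k$ so close to $\overline D_k$ that $v(t,x)\ge v_k-1$ for $x\in O_k\setminus D_k$ and $t\in I\cap[0,k]$. Let $\pi_k$ send $O_k\setminus\overline D_k$ to a fixed point $x_*\in D_1$. For $T\in I$ and large $k$ we have $v_k-1\ge\max_{t\le T}v(t,x_*)$. Then $v(t,\pi_k(x))\le v(t,x)$ for $t\le T$, and Assumption \ref{a:trunc}a holds.

In cases i) and iii), Assumption \ref{a:bar}a now holds. In case ii), take $u=(1+|x|^2)^{1/2}$. Then $Lu\le|b|+|\sigma|^2$, so \eqref{eq:growth} gives Assumption \ref{a:bar}b.
\end{proof}

\subsection{Examples}

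We check the added assumptions in those examples of \cite{HSS} where they are not automatic.

\begin{example}[Measure dependent Lyapunov functions]
Let $D_k=(-k,k)$, $O_k=D_{k+1}$ and $\pi_k(x)=x\1_{\{|x|\le k\}}$. The function $v(\mu)=\int y^4\mu(dy)$ does not increase under $\pi_k$, so \eqref{eq:trunc} holds.

Now let $v(x,\mu)=(x-\alpha\int y\,\mu(dy))^4$ with $\alpha\ne1$, which covers \cite[Example 2.15]{HSS}. By Jensen's inequality, $\cV(\mu)\le R$ bounds the mean of $\mu$, and hence its fourth moment. Put $q:=\int_{|x|>k}x^4\mu(dx)$. The means of $\mu$ and $\hat\mu$ differ by at most $qk^{-3}$. For $|x|\le k$, the difference $v(\pi_k(x),\hat\mu)-v(x,\mu)$ is therefore at most $C(1+|x|^3)qk^{-3}$. For $|x|>k$ and large $k$ it is at most $-x^4/2$. So the left side of \eqref{eq:trunc} is at most $Cqk^{-3}$, while $\cV(\mu)-\cV(\hat\mu)\ge q/2-Cqk^{-3}$. Thus \eqref{eq:trunc} holds for large $k$.
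\end{example}

\begin{example}[A half-line]
In \cite[Example 2.16]{HSS} one has $D=(0,\infty)$, $v(x)=x^2+x^{-2}$ and $Lv\le C(1+v+\cV)$. Assumption \ref{a:bar}b holds with $u=v$.
\end{example}

\section{Counterexamples}

Each example below satisfies the printed hypotheses of \cite[Theorem 2.10]{HSS} and has no weak solution. None of this is needed for the proof above. Fix a smooth non-increasing $\theta:[0,\infty]\to[0,1]$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty]$.

\begin{example}[Assumption \ref{a:trunc} cannot be omitted]\label{ex:trunc}
The idea is to add to $v$ a bounded term that decreases very fast while the edge of a compact support spreads. This term offsets an explosive drift on $\cP_c$, which is the only place where the Lyapunov inequality is tested.

Let $D=\R^2$ with points $x=(y,z)$, let $D_k$ be the disc of radius $k+1$, and let $I=[0,2]$. Let $y_0$ be exponential with mean one, and let $z_0=1$. Define
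\begin{gather*}
c_\mu(r):=\int\big((y-r)^+\wedge1\big)\,d\mu,\qquad \varepsilon(r):=e^{-4r-3},\qquad
\theta_\mu(r):=\theta\Big(\frac{c_\mu(r)}{\varepsilon(r)}\Big),\\
\psi_n(y):=(1-|y-n|)^+,\qquad a_n(\mu):=\int\psi_n(y)\theta_\mu(y)\,d\mu,\qquad
\rho(\mu):=\sup_{r\ge0}\frac{\theta_\mu(r)}{1+r}.
\end{gather*}
Thus $\theta_\mu$ detects where the tail of $\mu$ is very thin. Consider the equation
\[
dy_t=\varsigma(y_t,\law(x_t))\,dw_t,\qquad dz_t=\frac{z_t^2\,dt}{1+\rho(\law(x_t))z_t^2},\qquad
\varsigma(y,\mu):=\Big(\sum_{n\ge2}\frac{\psi_n(y)\theta_\mu(y)}{n^2(e^{-5n}+a_n(\mu))}\Big)^{1/2}.
\]
Under weak convergence of $\mu$, the functions $c_\mu$ and $\theta_\mu$ converge locally uniformly. So $a_n$ and $\rho$ are weakly continuous, and the coefficients are jointly continuous. They are locally bounded uniformly in $\mu$. Moreover $|b|\le z^2$ and $\int\varsigma^2d\mu\le1$.

\emph{The Lyapunov function.} Let $V_1\ge0$ be smooth with $V_1(y)=|y|$ for $|y|\ge1$, and let $g(r):=(e^r-1)^+$. Put
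\[
v(x,\mu):=V_1(y)+z^2+G(\mu),\qquad
G(\mu):=\int_0^\infty g(r)\int_{c_\mu(r)}^\infty\theta\Big(\frac{q}{2\varepsilon(r)}\Big)dq\,dr .
\]
The inner integral is at most $4\varepsilon(r)$, so $G\ge0$ is bounded and weakly continuous. Assumption \ref{a:cont} and \eqref{eq:growth} follow, and Assumption \ref{a:init} holds with $\mu_0^k=\mu_0(\,\cdot\mid D_k)$. Appendix \ref{app} shows that $v\in\cC^{1,2,(1,1)}$ and that $\partial_\mu G=(\eta,0)$, where
\begin{equation}\label{eq:dG}
\eta(\mu,y)=-\int_{y-1}^yg(r)\,\theta\Big(\frac{c_\mu(r)}{2\varepsilon(r)}\Big)dr .
\end{equation}
Wherever $\varsigma\ne0$ we have $y>1$ and $c_\mu(y)<2\varepsilon(y)$. At such points $V_1''=0$ and $\partial_y\eta\le-g(y)+g(y-1)\le-e^y/2$.

Given $\mu\in\cP_c$, let $r_*\ge0$ be the least number such that $c_\mu\le\varepsilon$ on $[r_*,\infty)$. Then $\theta_\mu=1$ on this half-line, so $|b|\le1/\rho(\mu)\le1+r_*$. It follows that
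\begin{equation}\label{eq:ce}
Lv(x,\mu)\le z^2+(1+r_*)^2-\sum_{n\ge2}\frac{e^{n-1}}{4n^2}\,\frac{a_n}{e^{-5n}+a_n}.
\end{equation}
If $r_*$ exceeds a suitable absolute constant $r_0$, then
\[
\sum_{n>r_*-1}a_n\ge\mu(y>r_*)\ge c_\mu(r_*)=\varepsilon(r_*)>\sum_{n>r_*-1}e^{-5n}.
\]
So $a_n>e^{-5n}$ for some $n>r_*-1$. The corresponding term in \eqref{eq:ce} is at least $e^{n-1}/(8n^2)$, which exceeds $(1+r_*)^2$ if $r_0$ is large enough. In all cases $Lv\le v+(1+r_0)^2$. Hence both (H1) and (H2) hold, with $V=V_1(y)+z^2$.

\emph{There is no solution.} For any solution, $y$ is a martingale with $\E y_t^2\le2+t\le4$. For $r\ge0$ we have $(y-r)^+\le(1+|y|)((y-r)^+\wedge1)$. The inequalities of Jensen and Cauchy--Schwarz give
\[
e^{-r}=\E(y_0-r)^+\le\E(y_t-r)^+\le3\,c_{\law(x_t)}(r)^{1/2}.
\]
Thus $c_{\law(x_t)}(r)\ge e^{-2r}/9\ge2\varepsilon(r)$ for all $r\ge0$, which means that $\rho(\law(x_t))=0$. Then $dz_t=z_t^2\,dt$, and $z$ explodes at time $1$.
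\end{example}

\begin{example}[Assumption \ref{a:bar} cannot be omitted]\label{ex:disc}
Let $D$ be the unit disc in $\R^2$, exhausted by concentric discs. Let $I=[0,1]$ and $\sigma=0$, and let $\mu_0$ be uniform on $D$. For $x=(y,z)$ put $r:=1-|x|^2$ and $v:=-\log r$. With $\vartheta:=1-\theta$ and the convention $r/0=\infty$, define
\[
b_\rho:=(\partial_z,-\partial_y)\big(z\,\vartheta(r/\rho)\big),\qquad
b(x,\mu):=b_{\rho(\mu)}(x),\qquad \rho(\mu):=W_1(\mu,\mu_0)^{1/2}\le\sqrt2,
\]
where $W_1$ is the Wasserstein distance. The field $b_\rho$ is divergence free, vanishes where $r<\rho$, and equals $(1,0)$ where $r>2\rho$. So $b$ is jointly continuous and locally bounded uniformly in $\mu$, and Assumption \ref{a:cont} holds. Assumption \ref{a:init} holds with $\mu_0^k=\mu_0(\,\cdot\mid D_k)$.

For $\rho=\rho(\mu)>0$, direct computation gives
\[
Lv=\frac{2y\,\vartheta(r/\rho)}r,\qquad |b|\le1+\frac{2\vartheta'(r/\rho)}\rho .
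\]
Both right-hand sides have Lipschitz constant at most $C\rho^{-2}=C/W_1(\mu,\mu_0)$. Their $\mu$-means are therefore within $C$ of their $\mu_0$-means. The first $\mu_0$-mean is zero by symmetry. The second is at most $3$, because $r$ is uniform on $(0,1)$ under $\mu_0$. This proves \eqref{eq:int} and \eqref{eq:growth}, so (H2) holds. Assumption \ref{a:trunc}a holds because $v=v(x)$.

Assumption \ref{a:trunc}b holds as well. Replace $\1_{D_k}$ by a radial cut-off $\zeta$ of slope $1/\rho$. Then $\zeta Lv$ is odd in $y$, and $|(\1_{D_k}-\zeta)Lv|$ is at most $2/\rho$ times a radial bump of width $3\rho$ and slope $1/\rho$. The preceding argument applies to both functions.

Suppose that $x$ is a solution, and put $\rho_t:=\rho(\law(x_t))$. For $\delta>0$, the flow $\Psi^\delta_t$ of the fields $b_{\rho_t\vee\delta}$ preserves $\mu_0$, by Liouville's theorem. These fields agree with $b_{\rho_t}$ on $\{r>2\delta\}$. Each path of $x$ stays in a compact subset of $D$, so $x_t=\Psi_t^\delta(x_0)$ once $\delta$ is small enough, depending on the path. Letting $\delta\to0$ gives $\law(x_t)=\mu_0$. Hence $\rho_t=0$ and $x_t=x_0+(t,0)$. This leaves $D$ with positive probability, a contradiction.
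\end{example}

\begin{example}[Continuity is needed at each time]\label{ex:time}
Let $D=\R$, $I=[0,\infty)$, $\sigma=0$, $x_0=1$, $v=e^tx^2$ and
\[
b(t,x,\mu):=x\,\1_{\{t\le1,\ \mu(\{1\})=1\}}-x\,\1_{\{t>1\}} .
\]
Then (H1) holds with $m_1=3\cdot\1_{[0,1]}$ and $m_2=0$. Only the point mass at $0$ satisfies $\sup_t\cV(t,\mu)<\infty$, so the printed continuity hypothesis holds. On $[0,1]$ a solution would be deterministic and non-decreasing, and so equal to $1$ exactly on some interval $[0,a]$. The equation then gives $x_t=e^{t\wedge a}$. Since $x_a=1$, we get $a=0$. But then $x=1$ on all of $[0,1]$, a contradiction.
\end{example}

\appendix
\section{The Measure Derivative in Example \ref{ex:trunc}}\label{app}

The function $G$ depends only on the first marginal of $\mu$, so we lift it to real random variables $Y\in L^2$. Write $G=\sum_{n\ge0}G_n$, where $G_n$ is the part of the outer integral over $[n,n+1]$.

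If $Y$ has no atom at $r$ or $r+1$, the derivative of $c_{\law(Y)}(r)$ in the direction $Z\in L^2$ is $\E[Z\1_{\{r<Y<r+1\}}]$. This covers almost every $r$, and the difference quotients are bounded by $\E|Z|$. So the lift of $G_n$ has G\^ateaux derivative $\eta_n(\law(Y),Y)$, where
\[
\eta_n(\mu,y):=-\int_n^{n+1}\1_{\{r<y<r+1\}}\,g(r)\,\theta\Big(\frac{c_\mu(r)}{2\varepsilon(r)}\Big)dr .
\]
Since $\eta_n$ is bounded and jointly continuous, this derivative is continuous from $L^2$ to $L^2$. It is therefore a Fr\'echet derivative.

If $\eta_n(\mu,\cdot)$ is not identically zero, let $r_n$ be the least $r\in[n,n+1]$ with $c_\mu(r)\le4\varepsilon(r)$. Then $|\eta_n(\mu,y)|\le e^{n+1}((y-r_n)^+\wedge1)$, and so
\[
\int\eta_n(\mu,y)^2\,d\mu\le e^{2n+2}c_\mu(r_n)\le4e^{-2n-1}.
\]
The series of derivatives thus converges uniformly on $L^2$. Hence $G$ is differentiable in the sense of Lions at every measure with a second moment, and \eqref{eq:dG} holds. That formula shows that $\eta$ and $\partial_y\eta$ are jointly continuous.

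\begin{thebibliography}{99}

\bibitem{BIK} W.-J. Beyn, E. Isaak and R. Kruse. Stochastic C-stability and B-consistency of explicit and implicit Euler-type schemes. \emph{J. Sci. Comput.} 67 (2016), 955--987.

\bibitem{BLPR} R. Buckdahn, J. Li, S. Peng and C. Rainer. Mean-field stochastic differential equations and associated PDEs. \emph{Ann. Probab.} 45 (2017), 824--878.

\bibitem{Ca} P. Cardaliaguet. \emph{Notes on Mean Field Games} (from P.-L. Lions' lectures at Coll\`ege de France), 2013.

\bibitem{Fu} T. Funaki. A certain class of diffusion processes associated with nonlinear parabolic equations. \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 331--348.

\bibitem{Ga} J. G\"artner. On the McKean--Vlasov limit for interacting diffusions. \emph{Math. Nachr.} 137 (1988), 197--248.

\bibitem{GK} I. Gy\"ongy and N. Krylov. Existence of strong solutions for It\^o's stochastic equations via approximations. \emph{Probab. Theory Related Fields} 105 (1996), 143--158.

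\bibitem{HSS} W. R. P. Hammersley, D. \v{S}i\v{s}ka and {\L}. Szpruch. McKean--Vlasov SDEs under measure dependent Lyapunov conditions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021), 1032--1057. Statements and numbering are quoted from arXiv:1802.03974.

\bibitem{HLS} W. Hong, W. Liu and W. Stannat. Quantitative blow-up and maximal solutions for McKean--Vlasov diffusions. arXiv:2612.05685, 2026.

\bibitem{KS} I. Karatzas and S. E. Shreve. \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer, 1991.

\bibitem{Kh} R. Khasminskii. \emph{Stochastic Stability of Differential Equations}. Sijthoff \& Noordhoff, 1980.

\bibitem{LMY} X. Li, X. Mao and H. Yang. Strong convergence and asymptotic stability of explicit numerical schemes for nonlinear stochastic differential equations. arXiv:2002.06756, 2020.

\bibitem{LL} Zhenxin Liu and Ziting Liu. A criterion for the well-posedness of McKean--Vlasov stochastic differential equations. arXiv:2607.28078, 2026.

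\bibitem{LM} Z. Liu and J. Ma. Existence, uniqueness and ergodicity for McKean--Vlasov SDEs under distribution-dependent Lyapunov conditions. arXiv:2309.05411, 2023.

\bibitem{MS} S. Mehri and W. Stannat. Weak solutions to Vlasov--McKean equations under Lyapunov-type conditions. arXiv:1901.07778, 2019.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 2006 reprint.

\bibitem{SZ} {\L}. Szpruch and X. Zh\=ang. $V$-integrability, asymptotic stability and comparison property of explicit numerical schemes for non-linear SDEs. \emph{Math. Comp.} 87 (2018), 755--783.

\end{thebibliography}
\end{document}
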